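\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\RFC}{\mathrm{RFC}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\Pin}{\mathrm{Pin}^{\pm}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\title{Rabinowitz Floer homology of Legendrian lifts\\ in the full monotone range}
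\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LL$ be a $d$-fold Legendrian lift of a closed monotone Lagrangian submanifold $L$ to a prequantization bundle. Bae, Kang, and Kim identified the $\Z_d$-equivariant Rabinowitz Floer homology of $\LL$ with the quantum homology of $L$, additively when the minimal Maslov number satisfies $N_L>2$, and multiplicatively when moreover $N_L>\frac12(\dim L+1)$. We prove the ring isomorphism for all $N_L\geq2$, without fillings. For $N_L=2$, we show that the non-equivariant boundary operator squares to zero exactly when the count of Maslov two disks vanishes or their area is an integer. Whenever it squares to zero, the homology is invariant under Legendrian isotopies and changes of the contact form. As an application, we obtain a Legendrian intersection theorem that covers monotone toric fibers.
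\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi:(Y,\alpha)\to(\Sigma,\omega)$ be a prequantization bundle over a closed connected symplectic manifold. Thus $d\alpha=\pi^*\omega$, and the Reeb flow $\phi_R^t$ rotates the fibers with period one. Let $L\subset\Sigma$ be a closed connected Lagrangian submanifold with $\mu_L=2\tau\omega$ on $\pi_2(\Sigma,L)$ for some $\tau>0$. Our standing assumptions are the following.
\begin{enumerate}[(C1)]
\item The holonomy group of $\alpha$ along $L$ is $\Z_d$ for some $d\in\N$.
\item The minimal Maslov number satisfies $N_L\geq2$.
\end{enumerate}
By (C1), $L$ has a Legendrian lift $\LL\subset Y$ that covers it $d$ times. Condition (C2) is the one under which the quantum homology $\QH_*(L)$ is constructed in \cite{BC07,Zap15}.

Coefficients are taken in a commutative ring $\K$, for instance $\Z$, and may be twisted by a rank one local system on $L$. Unless $2=0$ in $\K$, we fix a relative $\Pin$-structure $\sigma$ on $L$. These data are pulled back to $\LL$ and omitted from the notation.

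A generalized Reeb chord of period $T\in\R$ is a path $t\mapsto\phi_R^{Tt}(y)$, $t\in[0,1]$, with endpoints on the given Legendrians. Write $\omega(\pi_2(\Sigma,L))=\kappa\Z$ with $\kappa\geq0$. Then $\kappa\in\frac1d\Z$, and a chord of $\LL$ is contractible if and only if $T\in\kappa\Z$ \cite[Proposition 3.4]{BKK}. The Rabinowitz Floer complex $\RFC_*(\LL)$ of Bae, Kang, and Kim \cite{BKK} is generated by pairs $(\tilde p,T)$, where $T\in\kappa\Z$ and $\tilde p\in\LL$ lies over a critical point of a Morse function on $L$. Its operations count Floer curves in the symplectization.

By \cite[Theorem 1.1]{BKK}, the homology $\RFH_*(\LL)$ and its equivariant version are defined for $N_L>2$, and then $\RFH_*^{\Z_d}(\LL)\cong\QH_*(L)$ as modules. The ring structures are constructed and compared there when
\begin{equation}\label{eq:old}
N_L>\max\{\tfrac12(\dim L+1),2\}.
\end{equation}
Equality is allowed in both bounds if there are topologically simple fillings \cite[Proposition 5.2]{BKK}.

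\subsection{Main results}

For $N_L=2$, let $\m_0\in\K$ be the count of Maslov two disks through a generic point of $L$. These disks have area $\kappa$.

\begin{definition}
We call $\LL$ \emph{unobstructed} if $N_L\geq3$, or if $N_L=2$ and either $\m_0=0$ or $\kappa\in\Z$.
\end{definition}

In particular, every lift with $d=1$ is unobstructed.

\begin{theorem}\label{thm:main}
Assume (C1) and (C2).
\begin{enumerate}[(a)]
\item The equivariant homology $\RFH^{\Z_d}_*(\LL)$ is well-defined as a unital ring, and there is a ring isomorphism $\RFH_*^{\Z_d}(\LL)\cong\QH_*(L)$.
\item The operator $\partial$ on $\RFC_*(\LL)$ is well-defined, and $\partial^2=0$ if and only if $\LL$ is unobstructed. More precisely, for $N_L=2$,
\begin{equation}\label{eq:square}
\partial^2(\tilde p,T)=\pm\,\m_0\big((\tilde p,T-\kappa)-(\phi_R^\kappa(\tilde p),T-\kappa)\big).
\end{equation}
\item If $\LL$ is unobstructed, then $\RFH_*(\LL)$ is a unital ring. It is isomorphic to the ring $\QH_*(L;\LL)$ of Section \ref{sec:QH}, and the transfer $\QH_*(L)\to\RFH_*(\LL)$ is a unital ring homomorphism.
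\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} concerns Floer data that are invariant under the circle action. The next result shows that the homology does not depend on this symmetry. As in \cite{BKK}, all deformations are kept trivial at the negative end of the symplectization.

\begin{theorem}\label{thm:inv}
Assume that $\LL$ is unobstructed. Let $\alpha'=e^f\alpha$ be a contact form, and let $\LL'_0,\LL'_1$ be obtained from $\LL$ by Legendrian isotopies. Then the Rabinowitz Floer homology $\RFH_*(\LL_0',\LL_1';\alpha')$ is defined without a filling, and
\[
\RFH_*(\LL_0',\LL_1';\alpha')\cong\RFH_*(\LL),
\]
compatibly with triangle products. The left-hand side vanishes if there is no generalized Reeb chord of $\alpha'$ from $\LL_0'$ to $\LL_1'$.
\end{theorem}

The proof of Theorem \ref{thm:main} rests on a bijection between holomorphic curves in $\Sigma$ and Floer curves above them. Such a correspondence goes back to Diogo and Lisi \cite{DL19}. In \cite[Propositions 4.4 and 4.7]{BKK} it is obtained from a homotopy of equations with invertible linearizations. We prove a priori estimates for such a homotopy that do not involve the Maslov index. Once the bijection is available, the algebraic identities can be checked in $\Sigma$. Formula \eqref{eq:square} then becomes an instance of the obstruction found by Oh \cite{Oh93}, in the form for higher rank local systems studied by Konstantinov \cite{Kon17}.

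Theorem \ref{thm:inv} needs two further arguments. First, the degeneration responsible for \eqref{eq:old}, and for the stronger index condition on products in \cite{Ueb19}, cannot occur in a fixed action window. Second, for $N_L=2$, disks bubble off at the negative end. When $\kappa\in\Z$, we cancel them by also counting curves with interior punctures, each of weight $-\m_0$. Weights of this kind are augmentations in the sense of symplectic field theory, cf.~\cite{BO09}. The role of the disk potential for Legendrian lifts was studied in \cite{DRG,BCSW}, and \cite{KPS} relates such lifts to Fukaya categories. We do not treat the coproduct, or fillings that induce nontrivial augmentations.

\subsection{Vanishing of RFH}

The ring structure strengthens \cite[Theorems 1.8 and 1.9]{BKK}, which assert that $\QH_*(L)$ is annihilated by $d$ in the following two situations.

\begin{cor}\label{cor:vanish}
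Let $\K=\Z$ be untwisted, let $\sigma$ be a $\Pin$-structure, and let $N_L\geq3$. Assume either that the Euler class of $Y$ is invertible in $\QH^*(\Sigma)$, or that $\Sigma$ is a polarizing hypersurface whose Lagrangian trace is disjoint from $L$, as in \cite[Theorem 1.9]{BKK}. Then $\RFH_*(\LL)=0$.
\end{cor}

\subsection{Intersections under Legendrian deformations}

Intersection results for Legendrian lifts originate in \cite{EHS95,Ono96}; see also \cite{BZ15} for toric manifolds. The following extends \cite[Corollaries 1.11 and 1.13]{BKK} to $N_L=2$.

\begin{cor}\label{cor:chord}
Let $\K$ be a field whose characteristic does not divide $d$. Assume that $\LL$ is unobstructed and $\QH_*(L)\neq0$. If $\LL'$ is Legendrian isotopic to $\LL$, then every contact form for $\ker\alpha$ has a generalized Reeb chord from $\LL$ to $\LL'$. In particular, $\pi(\LL')\cap L\neq\emptyset$.
\end{cor}

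\begin{cor}\label{cor:toric}
Let $\Sigma$ be a closed toric manifold with $[\omega]=c_1(T\Sigma)$, and let $L$ be its monotone fiber. Then $d=1$, and the conclusion of Corollary \ref{cor:chord} holds.
\end{cor}

Corollary \ref{cor:chord} is false without the assumption that $\LL$ is unobstructed, see Remark \ref{rem:sharp}.

\section{Lagrangian quantum homology of the covering}\label{sec:QH}

\subsection{The labelled complex}

Fix a Morse--Smale pair on $L$ and a generic compatible almost complex structure $J_\Sigma$. The complex $\QC_*(L)$ is the sum of the orientation lines $\mathfrak o(p,T)$, where $p$ is a critical point and $-T\in\kappa\Z$ is the area of a capping of $p$. The degree is $\dim L-\ind p+2\tau T$. The boundary operator, the product $\star$, the comparison maps, and the PSS maps count configurations of holomorphic curves and flow lines \cite{BC07,Zap15}. Under (C2) and for generic data, the moduli spaces of virtual dimension at most one are regular, and those of dimension zero are finite.

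We recall one fact about orientations \cite[Proposition 7.4]{Zap15}. For a disk $w$ of even Maslov index, let $D_w\#0$ be the linearized operator on sections vanishing at one boundary point. Then $\sigma$ orients $\det(D_w\#0)$, compatibly with gluing. This identifies the orientation lines of cappings whose Maslov indices differ by an even number, as is understood in \eqref{eq:square}. Suppose $w$ is a Maslov two disk, parametrized by the upper half-plane $\HH$, and $w(\infty)$ is a regular value of the evaluation map. Then $D_w\#0$ is onto, and its kernel is the tangent space of $\mathrm{Aut}(\HH,\infty)\cong\HH$. The sign of $w$ in $\m_0$ compares the orientation given by $\sigma$ with the complex orientation of $\HH$.

Let $\mathbf w$ be a configuration with $m$ inputs and one output. Consider lifts of $\mathbf w$ to $Y$ that have boundary on $\LL$ and are given by generalized Reeb chords over the ends and the flow lines. A \emph{label} of $\mathbf w$ is a homotopy class of such lifts.

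A label is specified freely by the starting point of the first input chord and the periods $T_1,\dots,T_m$ of the inputs. Indeed, these data determine successively the lifts of all boundary paths and all input chords. Since the domain is a disk, the lift extends over it, uniquely up to homotopy. By Stokes' theorem, the output chord has period
\begin{equation}\label{eq:period}
T_0=T_1+\dots+T_m-\omega(\mathbf w).
\end{equation}

Define $\QC_*(L;\LL)$ as the sum of one copy of $\mathfrak o(p,T)$ for each pair $(\tilde p,T)$ with $\tilde p\in\LL$ over $p$. Its operations count labelled configurations, with the signs and weights of the underlying ones.

We also use a transverse version. Let $L_0,L_1,L_2$ be pairwise transverse Hamiltonian perturbations of $L$, and let $\LL_0,\LL_1,\LL_2$ be obtained from $\LL$ by lifting the isotopies. After a small rotation along the fibers, the $\LL_i$ are pairwise disjoint. The \emph{labelled Floer complex} is generated by the generalized Reeb chords from $\LL_0$ to $\LL_1$ in the class determined by the constant paths and the isotopies. Its operations count labelled holomorphic strips and triangles in $\Sigma$.

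\subsection{Algebraic structure}

\begin{prop}\label{prop:cover}
Assume (C1) and (C2).
\begin{enumerate}[(a)]
\item On $\QC_*(L;\LL)$, we have $\partial^2=0$ if $N_L\geq3$, and \eqref{eq:square} holds if $N_L=2$.
\item The transfer $\tr:(p,T)\mapsto\sum_{\tilde p}(\tilde p,T)$ is an isomorphism from $\QC_*(L)$ onto the $\Z_d$-invariant part of $\QC_*(L;\LL)$. It commutes with $\partial$ and $\star$.
\item If $\LL$ is unobstructed, the homology $\QH_*(L;\LL)$ is an associative ring, independent of the data, whose unit is the transfer of the unit of $\QH_*(L)$. The PSS maps identify it with the homology of the labelled Floer complex, compatibly with products.
\end{enumerate}
\end{prop}

\begin{proof}
For fixed input periods, each configuration has exactly $d$ labels, and $\Z_d$ permutes them simply transitively. This proves (b).

The identities in (a) and (c) are proved for $L$ by counting the ends of one-dimensional moduli spaces. Labels form a covering of these spaces on which the input and output generators are locally constant. At an end where a trajectory breaks, a label is the same as a matching pair of labels of the pieces. An end where a flow line shrinks to a point cancels against an end where a disk splits into two. These two ends have the same limit, and hence the same labels.

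It remains to consider a bubble attached away from the marked points. Removing it lowers the virtual dimension by at least two, and what is left exists only if it is a constant trajectory. So such ends occur only in the computation of $\partial^2$, for $N_L=2$. All other identities therefore lift to labelled configurations.

In the exceptional case, the input and the output are the same critical point $p$, and the two marked points on a Maslov two disk through $p$ collide. Each such disk gives two ends, according to which of the two boundary arcs shrinks. Up to a factor depending only on the generator, one end has the sign of the disk and the other has the opposite sign. This is how they cancel for $L$, see \cite{Oh93} and \cite[Section 4.2.2]{Zap15}.

Now take the input $(\tilde p,T)$. In both cases, the output has period $T-\kappa$. If the arc joining the starting points of the chords shrinks, the output starts at $\tilde p$. If the other arc shrinks, the output ends at $\phi_R^T(\tilde p)$, and so it starts at $\phi_R^\kappa(\tilde p)$. Summing over the disks gives \eqref{eq:square}. The same computation applies to the labelled Floer complex. Since $\phi_R^\kappa(\tilde p)=\tilde p$ if and only if $\kappa\in\Z$, these are chain complexes exactly in the unobstructed case.
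\end{proof}

\section{Lifting holomorphic curves to Floer curves}\label{sec:lift}

\subsection{The vertical equation}

Put $M=\R\times Y$, with Liouville form $\lambda=e^r\alpha$. Let $S$ be either the strip $\R\times[0,1]$, or the slit strip obtained by cutting $\R\times[-1,1]$ along $\{s\geq0,\,t=0\}$. It is a Riemann surface with one negative end, numbered $0$, and $m\in\{1,2\}$ positive ends. The ends have widths $\ell_0=m$ and $\ell_i=1$ for $i\geq1$. The form $\beta=dt$ is smooth, closed, and vanishes on $T\partial S$. We fix a conformal metric that is standard on the ends, and our convention is $*ds=dt$.

Let $H(r,y)=h(e^r)$ be a $\vee$-shaped Hamiltonian of slope $a$, as in \cite[Section 3.3.1]{BKK}. Then $X_H=\psi(r)R$ with $\psi(r)=h'(e^r)$. The function $\psi$ vanishes for $r\leq-\epsilon$, decreases to $-a$, and equals $-a$ on an open interval $I_0$ ending at $-\eta$. It then increases to $a$, with $\psi'>0$ on $(-\eta,\eta)$, and equals $a$ afterwards. For $|T|<a$, let $r(T)\in(-\eta,\eta)$ be the point where $\psi=T$.

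Let $J$ be the cylindrical lift of $J_\Sigma$, which may depend on the point of $S$. The boundary conditions are $\R\times\LL$, or the $\R\times\LL_i$. A map $u=(b,v):S\to M$ solves the Floer equation $(du-X_H\otimes\beta)^{0,1}=0$ if and only if $w=\pi\circ v$ is holomorphic and
\begin{equation}\label{eq:vert}
*db+\psi(b)\beta=v^*\alpha.
\end{equation}
The linearized operator is triangular. Its horizontal part is the linearized operator of $w$, and its vertical part is of the following type.

\begin{lemma}\label{lem:linear}
Let $S$ be a disk with one negative and $m\geq0$ positive strip-like ends. Let $\gamma$ be a $1$-form converging in $C^\infty$ to $c_i\,dt$ at the $i$-th end, with $c_i>0$. Then
\[
D_\gamma(\xi,\vartheta)=*d\xi+\xi\gamma-d\vartheta,\qquad \vartheta|_{\partial S}=0,
\]
is an isomorphism from $W^{1,p}$ to $L^p$ for $p>2$.
\end{lemma}

\begin{proof}
This is a Cauchy--Riemann operator on the bundle pair $(\C,\R)$. Its asymptotic operators are nondegenerate, with Robbin--Salamon index $\frac12$, see \cite[Lemma 4.5 and the proof of Proposition 3.11]{BKK}. Its Fredholm index is therefore $1-\frac{m+1}2+\frac m2-\frac12=0$.

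Let $\zeta$ be a $1$-form with $\int_S D_\gamma(\xi,\vartheta)\wedge\zeta=0$ for all $(\xi,\vartheta)$. It is smooth and decays exponentially. Varying $\vartheta$ gives $d\zeta=0$, so $\zeta=dg$ for a function $g$ that tends to a constant at each end. Varying $\xi$ gives
\[
Pg:=d{*}dg+\gamma\wedge dg=0,\qquad *dg|_{\partial S}=0.
\]
On a positive end, $Ps<0$ for $s\geq s_0$ with $s_0$ large. For $\delta>0$, the function $g-\delta s$ is thus a subsolution with Neumann boundary condition, and it tends to $-\infty$. Letting $\delta\to0$, we see that the supremum of $g$ over $\{s\geq s_0\}$ is attained at $s=s_0$.

Let $g_0$ be the limit of $g$ at the negative end. If $\sup g>g_0$, the supremum is attained at a point of $S$. The strong maximum principle and Hopf's lemma then make $g$ constant, a contradiction. The same argument applies to $-g$. Hence $g\equiv g_0$, and $D_\gamma$ is onto.
\end{proof}

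\subsection{Existence and uniqueness of lifts}

\begin{theorem}\label{thm:lift}
Let $w:S\to\Sigma$ be a labelled holomorphic curve of finite energy, with chords $c_0,\dots,c_m$ of periods $T_0,\dots,T_m$. If $a>2\max_i|T_i|$, there is exactly one Floer solution over $w$ that is asymptotic to $(r(T_i/\ell_i),c_i)$ at the $i$-th end for every $i$. It is regular if $w$ is regular.
\end{theorem}

\begin{proof}
Choose a lift $v_0$ representing the label and put $A=v_0^*\alpha$. Then $A|_{\partial S}=0$ and $dA=w^*\omega\geq0$. Since $w$ converges exponentially at the ends, we may assume that $A$ converges exponentially to $(T_i/\ell_i)\,dt$ with all derivatives. Any other lift with the same asymptotic chords is $\phi_R^\theta\circ v_0$, where $\theta$ vanishes on $\partial S$ and at the ends. By \eqref{eq:vert}, we must solve the case $q=1$ of
\begin{equation}\label{eq:family}
*db+\psi(b)\beta=qA+d\theta,\qquad\theta|_{\partial S}=0,\qquad (b,\theta)\to\big(r(qT_i/\ell_i),0\big)\ \text{at the $i$-th end}.
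\end{equation}
Since $\psi'>0$ at the limits, solutions converge exponentially.

The difference of two solutions $(b,\theta)$ and $(b',\theta')$ lies in the kernel of $D_\gamma$ for
\[
\gamma=\Big(\int_0^1\psi'\big(b+x(b'-b)\big)\,dx\Big)\beta.
\]
Thus Lemma \ref{lem:linear} gives uniqueness. With $\gamma=\psi'(b)\beta$, it gives the statement on regularity. It also shows that the set of $q\in[0,1]$ for which \eqref{eq:family} is solvable is open. This set contains $0$, with the solution $(r(0),0)$. We prove that it is closed, using four estimates that are uniform in $q$.

\smallskip
\emph{(i) Upper bound.} Differentiating \eqref{eq:family} gives $d{*}db+\psi'(b)\,db\wedge\beta\geq0$, and we have $*db|_{\partial S}=0$. By the maximum principle, $b$ is bounded above by the largest of its limits.

\smallskip
\emph{(ii) The ends are connected within $\{b\geq\inf I_0\}$.} We use a scalar form of the integrated maximum principle of \cite{AS10}. Let $r_0\in I_0$ be a regular value of $b$ and of $b|_{\partial S}$. Let $S'$ be the component of $\{b\geq r_0\}$ containing the negative end, and let $\mathcal P$ be the set of positive ends in $S'$. The form
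\[
\Theta=*db+(\psi(b)+a)\beta=qA+d\theta+a\beta
\]
satisfies $d\Theta\geq0$ and vanishes on $\partial S$. Along $\{b=r_0\}$ it equals $*db$, which is nonpositive for the boundary orientation of $S'$. Stokes' theorem gives
\[
0\leq\sum_{i\in\mathcal P}(qT_i+a)-(qT_0+ma).
\]
If $|\mathcal P|<m$, the right-hand side is at most $2\max_i|T_i|-a<0$. Hence $S'$ contains all ends. In particular, every cross-section of an end contains a point where $b\geq\inf I_0$.

\smallskip
\emph{(iii) Local bounds.} Cover $S$ by a compact connected core and by segments of length one in the ends. The form $F=\psi(b)\beta-qA$ is bounded, since $|\psi|\leq a$. We have $d\theta=*db+F$, and therefore
\[
d{*}d\theta=d{*}F,\qquad\theta|_{\partial S}=0.
\]
Fix one piece of the cover, and let $\chi=e^{-\delta\,\mathrm{dist}}$, where $\mathrm{dist}$ is the distance from this piece. Test the equation with $\chi^2\theta$. The Poincar\'e inequality holds on $S$ for functions vanishing on $\partial S$, so for small $\delta$ we obtain $\|\chi\,d\theta\|_{L^2}\leq C\|F\|_{L^\infty}$, with $C$ independent of the piece.

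The local $L^p$-estimate for the Dirichlet problem now bounds $d\theta$, and hence $db$, in $L^p$ on each piece. So the oscillations of $b$ and $\theta$ on the pieces are uniformly bounded. By (i), (ii), and the boundary condition, $b$ and $\theta$ are bounded. Elliptic bootstrapping bounds all their derivatives.

\smallskip
\emph{(iv) Uniform convergence at the ends.} Take solutions with parameters $q_\nu\to q$, and translate them by $s_\nu$ along the $i$-th end, where $|s_\nu|\to\infty$. By (iii), a subsequence converges to a solution on a full strip of
\[
\partial_sb+\psi(b)=\bar T+\partial_t\theta,\qquad\partial_tb=-\partial_s\theta,\qquad\bar T=qT_i/\ell_i.
\]
It is bounded with all derivatives, and $\theta=0$ on the boundary. Integration by parts gives
\[
\frac d{ds}\int\big(e^b(\bar T+\partial_t\theta)-h(e^b)\big)\,dt=\int e^b\big((\partial_sb)^2+(\partial_s\theta)^2\big)\,dt.
\]
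The integral on the left is bounded and nondecreasing in $s$. So the solution converges to stationary solutions along some sequences $s\to\pm\infty$. A stationary solution has $\theta=0$ and constant $b$ with $\psi(b)=\bar T$. By (ii), this constant is at least $\inf I_0$, so it equals $r(\bar T)$. The integral therefore has the same limit at both ends, and the solution is the constant $(r(\bar T),0)$. As the sequence $s_\nu$ was arbitrary, the convergence at the ends in \eqref{eq:family} is uniform.

\smallskip
By (iii) and (iv), a sequence of solutions has a subsequence converging to a solution with the required limits. Hence \eqref{eq:family} is solvable for $q=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We recall the construction in \cite[Section 3]{BKK}. For a $\vee$-shaped Hamiltonian $H$ and a finite action window, the generators are the chords $(r(T),c)$ in the window, where $c$ is contractible and starts over a critical point. The boundary operator counts rigid chains of Floer strips joined by flow lines in $\LL$. The product counts rigid trees with one Floer triangle, and its output is a chord of $2H$. One then takes the direct limit over $H$, the inverse limit over the lower end of the window, and the direct limit over its upper end.

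Choose a cofinal sequence of Hamiltonians whose slopes tend to infinity and for which the action of a chord of period $T$ tends to $T$. Fix windows with endpoints outside $\frac1d\Z$. For large $H$, the generators are the pairs $(\tilde p,T)$ with $T$ in the window. Chords outside $(-\eta,\eta)\times Y$ have very negative action, so they cannot occur in a configuration connecting these generators.

\medskip\noindent
\emph{Moduli spaces.} A Floer chain or tree projects to a labelled configuration in $\Sigma$ of the same virtual dimension. Conversely, consider a labelled rigid configuration in $\Sigma$. By \eqref{eq:period} and positivity of area, all its intermediate periods are bounded in absolute value by twice the largest input or output period. For large $H$, Theorem \ref{thm:lift} thus applies to each of its disks, and the flow lines lift uniquely to $\LL$. So projection is a bijection between rigid Floer configurations and labelled rigid configurations in $\Sigma$. In particular, the former are regular and finite in number.

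\medskip\noindent
\emph{Signs.} The orientation line of a Hamiltonian chord is defined by a triangular operator on a capping, whose vertical part is an operator $D_\gamma$ with $m=0$. We orient the latter as an invertible operator. This identifies the line with $\mathfrak o(p,T)$. The identification does not depend on the capping by \cite[Proposition 3.14]{BKK}, whose proof does not use the bound $N_L>2$.

The map induced by a Floer strip or triangle is obtained by gluing its linearization to the capping operators of the inputs. The vertical parts are invertible, and they glue to an operator $D_\gamma$ on a capping of the output. The forms $\gamma$ in Lemma \ref{lem:linear} constitute a convex set, so this operator is joined to the chosen one through invertible operators. Hence the vertical parts contribute no sign, and a Floer configuration induces the same map as its projection.

\medskip\noindent
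\emph{Limits.} By \cite[Proposition 3.18(b)]{BKK}, which holds for $N_L\geq2$, the continuation maps between these Hamiltonians send each generator to the generator with the same $(\tilde p,T)$. There are finitely many generators in each degree, so all limits stabilize degreewise. We obtain a $\Z_d$-equivariant isomorphism
\[
\RFC_*(\LL)\cong\QC_*(L;\LL)
\]
that intertwines the operators $\partial$ and the products. The filtered groups correspond to subquotients of the filtration by periods. Thus every identity in Proposition \ref{prop:cover} holds for $\RFC_*(\LL)$, which proves (b) and (c).

The group $\Z_d$ acts freely on the generators. Summation over orbits therefore identifies the equivariant complex of \cite{BKK}, which is the complex of $\LL/\Z_d\subset Y/\Z_d$, with the invariant part of $\RFC_*(\LL)$. By Proposition \ref{prop:cover}(b), this is $\QC_*(L)$ with its product. This proves (a). \qed

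\section{Invariance}

Throughout this section, $\LL$ is unobstructed.

\subsection{Floer data}

We use the disjoint lifts $\LL_i$ of Section \ref{sec:QH}. Fix families $J_{\Sigma,z}$ on the strips and on the slit strip, as in monotone Floer theory. They are constant on each boundary component, and on strips and ends they depend only on $t$. Call a point of $L_i$ \emph{generic} if, for the almost complex structure on that boundary component, it is a regular value of the evaluation map on Maslov two disks and lies on no sphere of Chern number one.

We choose the families so that holomorphic strips, triangles, Maslov two disks, and spheres of Chern number one are regular. We also arrange that the points of $L_i\cap L_j$ are generic and lie on no sphere of Chern number one for the families on strips.

A \emph{Floer datum} on $S$ consists of the following.
\begin{itemize}
\item A Hamiltonian $H_{s,t}$ on $M$, periodic in $t$ with period one. For $|r|$ large, it is locally constant and independent of $t$. We write $c(H)$ for the minimum over $s$ of its value at the negative end of $M$.
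\item Boundary conditions $\Phi_z(\R\times\LL_i)$, where the $\Phi_z$ are compactly supported Hamiltonian diffeomorphisms.
\item Compatible almost complex structures $J_z$, equal to the lift of $J_{\Sigma,z}$ for $|r|$ large.
\end{itemize}
The datum is independent of $s$ for $|s|$ large, and the asymptotic chords are assumed nondegenerate. We use only chords in the class determined by the constant paths and the isotopies. We also allow compact one-parameter families of data. The action of a path $x$ is $\A(x)=\int x^*\lambda-\int H\,dt$, corrected by the primitives of $\lambda$ on the Lagrangians. We normalize these primitives to vanish at the negative end.

We consider Floer solutions with finitely many \emph{negative punctures}, at which $r\to-\infty$. They are asymptotic to a closed Reeb orbit at an interior puncture, and to a Reeb chord of $\LL_i$ at a boundary puncture. Since $\lambda\to0$ at the negative end, punctures do not contribute to the energy identity. For a solution $u$ with inputs $x_i$ and output $x_0$, we have
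\begin{equation}\label{eq:energy}
0\leq E(u)=\int_S|\partial_su|^2\leq\sum_{i\geq1}\A(x_i)-\A(x_0)+C_0,
\end{equation}
where $C_0\geq0$ depends only on the positive part of $\partial_sH$ and on the motion of the boundary conditions.

\subsection{Compactness in an action window}

Fix an upper bound for the actions of the inputs and a lower bound for the action of the output. Apply \eqref{eq:energy} to $S$, and to $S$ cut off at a cross-section of an end. This gives a constant $C_1>0$, depending only on these bounds and on $C_0$, such that
\[
E(u)\leq C_1,\qquad\A(u(s,\cdot))\geq-C_1\quad\text{for every cross-section avoiding the punctures}.
\]
From now on we assume $c(H)>C_1$. This holds cofinally in the definition of Rabinowitz Floer homology.

\begin{lemma}\label{lem:neck}
For every $\ell>0$, there is $\rho$ such that no solution maps a segment of length $\ell$ of a strip or an end into $\{r\leq-\rho\}$.
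\end{lemma}

\begin{proof}
For large $\rho$, we have $X_H=0$ and $|\lambda|\leq e^{-\rho/2}$ on $\{r\leq-\rho\}$. A segment mapped into this region contains a cross-section $x$ with $\int|\dot x|^2=\int|\partial_su|^2\,dt\leq C_1/\ell$. Its width is $1$ or $2$, so
\[
\A(x)\leq e^{-\rho/2}\sqrt{2C_1/\ell}-c(H).
\]
For large $\rho$, this is less than $-C_1$, a contradiction.
\end{proof}

Choose $\rho_0$ so that the datum has its standard form on $\{|r|\geq\rho_0\}$. By the maximum principle, solutions stay in $\{r\leq\rho_0\}$. For a regular value $-\rho\leq-\rho_0$, Stokes' theorem gives
\[
\int_{u^{-1}(r=-\rho)}u^*\alpha=e^{\rho}\int_{u^{-1}(r\leq-\rho)}u^*d\lambda\leq e^\rho C_1.
\]
This bounds the Hofer energy at the negative end and the sum of the periods of the punctures. Hence the compactness theorem of symplectic field theory applies \cite{BEHWZ,Abb14,BO09}: a sequence of solutions has a subsequence converging to a building of Floer solutions and holomorphic curves.

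By Lemma \ref{lem:neck}, no part of $S$, or of a strip that breaks off, escapes to $r=-\infty$ away from finitely many points. The top level is therefore a broken Floer solution with negative punctures, and it contains no bubbles by exactness. Each lower building is attached at a single puncture, and projects to a possibly constant stable sphere or disk in $\Sigma$.

\subsection{Cancellation of disk bubbles}

Consider solutions with free interior punctures of periods $T_j\in\kappa\N$ and free boundary punctures of periods $T_k'\in\kappa\N$. Their virtual dimension is
\begin{equation}\label{eq:dim}
D-\sum_j(2\tau T_j-2)-\sum_k(2\tau T_k'-1),
\end{equation}
where $D$ is the virtual dimension of unpunctured solutions with the same inputs and output. To see this, note that $TM\cong\C\oplus\pi^*T\Sigma$ extends over the punctures, since $\pi\circ u$ does. For fixed punctures, the linearization is equivalent to a Cauchy--Riemann operator on the extended bundle. Capping a puncture of period $T$ with a disk in $(\Sigma,L_i)$ of area $T$ removes the puncture topologically and raises the index by $2\tau T$. Moving the puncture adds two parameters in the interior and one on the boundary.

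Call a datum \emph{regular} if the following hold for solutions satisfying our action bounds. Dimensions are counted modulo translation when the datum is independent of $s$.
\begin{enumerate}[(R1)]
\item All these moduli spaces are cut out transversely.
\item In those of dimension at most one, no interior puncture $z$ lies over a $J_{\Sigma,z}$-holomorphic sphere of Chern number one.
\item In those of dimension zero, boundary punctures lie over generic points.
\end{enumerate}
A generic perturbation of $J$ on a large compact subset of $M$ achieves this. Indeed, every solution meets that subset, so the universal moduli space is a manifold on which evaluation at the punctures is a submersion, as in \cite{FHS95} and \cite[Section 3.4]{MS12}. The spheres in (R2) sweep out a set of codimension two, and (R3) is a transversality condition.

We now specify which solutions are counted.
\begin{itemize}
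\item If $N_L\geq3$ or $\m_0=0$, we count unpunctured solutions.
\item Otherwise $\kappa\in\N$ and $2\tau\kappa=2$. We then count solutions with any number $j\geq0$ of unordered interior punctures of period $\kappa$, with weight $(-\m_0)^j$. We call these punctures \emph{marked}.
\end{itemize}
The orbit of period $\kappa$ is central in $\pi_1(Y)$ and comes from $\pi_1(\LL)$, so marked punctures preserve the chosen class of chords. By \eqref{eq:dim}, they do not change the dimension, and their number is bounded by the estimate above.

For signs, we use the operator on the extended bundle and the complex orientation of the positions of the punctures. A solution then carries cappings of the inputs to a capping of the output whose Maslov index is off by $2j$. We identify the orientation lines by means of $\sigma$, as in Section \ref{sec:QH}.

\begin{prop}\label{prop:cancel}
For regular data, there are finitely many rigid solutions with given inputs and output. In the one-dimensional moduli spaces, the weighted count of ends other than Floer breaking and the boundary of the parameter space is zero.
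\end{prop}

\begin{proof}
Consider a limit of counted solutions with $D\leq1$. Suppose that the building below a puncture of period $T$ contains $j$ marked punctures and projects to a class $B$. Stokes' theorem gives $T=\omega(B)+j\kappa$. In particular, $T\in\kappa\N$, and $2\tau T$ is even if the puncture is interior. By (R1), the number \eqref{eq:dim} for the top level is at least the number of Floer breakings.

It follows that $2\tau T=2$ at each interior puncture. Such a puncture is either a marked puncture without a bubble, or it carries a single sphere of Chern number one. The second case is excluded by (R2).

A boundary puncture lowers the dimension by at least $N_L-1$. It can therefore occur only if $N_L=2$ and $D=1$. In that case, there is no Floer breaking, and the top level is a rigid solution $u$ with exactly one boundary puncture $z_0$, of period $\kappa$. This proves the first assertion, and the second one for $N_L\geq3$. The same argument shows that there are finitely many such $u$.

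Fix $u$, and let $p\in L_i$ be the point under $z_0$. It is generic by (R3). Since $\omega(B)+j\kappa=\kappa$, there are two possibilities for the lower level.
\begin{enumerate}[(I)]
\item It has no marked puncture and projects to a Maslov two disk $w$ through $p$. Each such $w$ has exactly one lift with the given asymptotic chord, up to translation \cite[Lemma 4.1]{BKK}.
\item It has one marked puncture and lies in the fiber $\R\times Y_p\cong\C^*$, with boundary on the positive real axis. Up to translation and reparametrization, it is the map $\zeta\mapsto(\zeta^2+1)^\kappa$ on $\HH$. This case occurs exactly when marked punctures are allowed.
\end{enumerate}
Both curves are regular, because the vertical operator is the standard one on $(\C,\R)$ over a disk. In both cases, evaluation at the positive puncture is a local diffeomorphism to $\LL_i$.

\smallskip
\emph{Gluing.} The group $\C$ acts on $M$ by $(s+it)\cdot(r,y)=(r+s,\phi_R^t(y))$, preserving $J$ at the negative end. In strip-like coordinates on the neck, apply the element $-\kappa(s+it)$ to the curves. Since $\kappa\in\frac1d\Z$, the result is holomorphic, with both boundary lines on $\R\times\LL_i$. Both levels now extend smoothly over the puncture. After translating the lower level, they take the same value there.

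The neck is thus an ordinary boundary node with a transverse matching condition. For regular curves meeting in such a node, the gluing theorem parametrizes the nearby smooth solutions by one gluing parameter \cite[Section 4]{BC07}. Its construction modifies the curves only on the neck, so it applies here. Hence each building of type (I) or (II) is the limit of exactly one end.

\smallskip
\emph{Signs.} Let $D_u$ be the operator of $u$ with $z_0$ held fixed, and identify a neighborhood of $z_0$ in $S$ with part of $\HH$. The vertical operator of the lower level is invertible on sections vanishing at the node. So, in both cases, linear gluing identifies the determinant line along the end with $\det D_u\otimes\det T\HH$. The point of $\HH$ is the center of the bubble in (I) and the marked puncture in (II), and the end is reached as this point approaches $\partial\HH$.

In (II), $T\HH$ has the complex orientation. In (I), it is the kernel of $D_w\#0$ and is oriented by $\sigma$. By the definition of the sign of $w$, there is a common factor $e(u)$ such that the ends of type (I) contribute $\m_0\,e(u)$ in total. The end of type (II) has one more marked puncture, and contributes $-\m_0\,e(u)$. If marked punctures are allowed, the two contributions cancel. If they are not, then $\m_0=0$.
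\end{proof}

The number of marked punctures is additive under Floer breaking. Proposition \ref{prop:cancel} therefore gives the usual identities. For each finite window $I$ and all $H$ with $c(H)$ large, we obtain Floer homology groups $\FH_*^I(H)$. We also obtain continuation maps, which raise action by at most $C_0$, are functorial, and are compatible with triangle products.

\subsection{Proof of Theorem \ref{thm:inv}}

For a compact set $V\subset M$ and Lagrangians $\Lambda_i=\Phi_i(\R\times\LL_i)$, we follow \cite{CO18} and define
\[
\RFH_*(V;\Lambda_0,\Lambda_1)=\varinjlim_{b_+\to\infty}\ \varprojlim_{b_-\to-\infty}\ \varinjlim_{H|_V<0}\FH_*^{(b_-,b_+)}(H).
\]
Inclusions of compact sets induce restriction maps. Put $V_f(\rho)=\{|r-f|\leq\rho\}$. Extend the Legendrian isotopies from $\LL_i$ to $\LL_i'$ to contact isotopies, lift these to $M$, and cut them off. This gives Lagrangians $\Lambda_i$ that agree with $\R\times\LL_i'$ near $V_f(0)$. We set
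\[
\RFH_*(\LL_0',\LL_1';\alpha')=\RFH_*(V_f(0);\Lambda_0,\Lambda_1).
\]

A cofinal family is given by small perturbations of $h(e^{r-f})$, where $h$ is $\vee$-shaped of slope $a$ and is made constant beyond a very large level $e^{r-f}=\rho_1$. We take $a$ outside the set of periods of $\alpha'$-chords from $\LL_0$ to $\LL_1$, which is closed and nowhere dense. The chords away from $V_f(0)$ are of three kinds.
\begin{itemize}
\item Those at or below the inner flattening have action at most $-c(H)+O(1)$.
\item Those where the slope is $\pm a$ have action $\pm a+O(1)$.
\item Those at or above the outer flattening have action at most $-\delta\rho_1+O(a)$, where $\delta>0$ is the minimum of $a$ and its distance from the periods.
\end{itemize}
So for large $a$ and $\rho_1$, the chords in a fixed window come from generalized Reeb chords of $\alpha'$ from $\LL_0'$ to $\LL_1'$. This proves the last assertion of the theorem. We construct the isomorphism in four steps.

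\medskip\noindent
\emph{Step 1: The Lagrangians.} Moving the boundary conditions along the isotopies gives continuation maps in both directions. They shift action by a constant independent of $H$, and their compositions are the maps that shift the window. They are therefore isomorphisms in the limit. From now on, we may take $\Lambda_i=\R\times\LL_i$ and omit the Lagrangians from the notation.

\medskip\noindent
\emph{Step 2: Thickening.} We claim that the restriction $\RFH_*(V_f(\rho''))\to\RFH_*(V_f(\rho'))$ is an isomorphism for $\rho'<\rho''$. For $\rho\in[\rho',\rho'']$, take Hamiltonians $H_\rho$ that are nonincreasing in $\rho$, approximate $a\cdot\operatorname{dist}(e^{r-f},[e^{-\rho},e^\rho])$ from below, and are flattened at fixed levels as above. A chord of period $T$ in the convex region has action close to $Te^\rho$ if $T>0$, and close to $Te^{-\rho}$ if $T<0$. The other chords leave every fixed window in the cofinal limit.

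Choose $t_-<0<t_+$ that are not periods. Then the endpoints of $I_\rho=(t_-e^{-\rho},t_+e^\rho)$ are never actions of chords of $H_\rho$. Over a sufficiently short interval of parameters, the continuation maps in both directions shift action by less than the distance from these endpoints to the action spectrum. They are then mutually inverse. Composing finitely many of them gives
\[
\FH_*^{I_{\rho''}}(H_{\rho''})\cong\FH_*^{I_{\rho'}}(H_{\rho'}).
\]
The composition of this isomorphism with the change of window from $I_{\rho'}$ to $I_{\rho''}$ is the monotone continuation map. The claim follows in the limit.

\medskip\noindent
\emph{Step 3: The contact form.} Choose inclusions $V_0(0)\subset V_f(\rho')\subset V_0(\rho'')\subset V_f(\rho''')$. By Step 2, both compositions of two consecutive restriction maps are isomorphisms, and hence all three maps are. Applying Step 2 once more, we get $\RFH_*(V_f(0))\cong\RFH_*(V_0(0))$.

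\medskip\noindent
\emph{Step 4: Invariant data.} We compute $\RFH_*(V_0(0))$ using $h(e^r)$ and the lifts of $J_{\Sigma,z}$. Estimate (i) in the proof of Theorem \ref{thm:lift} shows that strips and triangles do not reach the outer flattening.

These data are regular. Indeed, (R1) follows from regularity in $\Sigma$ and from Lemma \ref{lem:linear}, with $\gamma=\psi'(b)\beta$ extended by zero over the punctures. A solution over $w$ with $j$ interior and $j'$ boundary punctures moves in dimension $\ind w+2j+j'$, reduced by one for translation invariant strips, and $\ind w\geq0$. Hence (R2) and (R3) concern only strips over the points of $L_i\cap L_j$, where they hold by our choices. The same count shows that rigid solutions have no marked punctures.

By Theorem \ref{thm:lift} and the sign argument of the previous section, the resulting complexes and products are those of the labelled Floer complex, truncated by periods. For the linear homotopy $\psi_s$ between two Hamiltonians of the cofinal family, rigid solutions project to constants. Over a chord of period $T$, one is given by the solution of $\dot b=T-\psi_s(b)$ that is stationary for $s\ll0$. It is trapped between two fixed levels where $\psi_s<T$ and $\psi_s>T$, and so it converges to the required chord. It is unique and regular by Lemma \ref{lem:linear}. Thus the continuation maps preserve the generators, and the limits stabilize in each degree.

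Proposition \ref{prop:cover}(c) and Theorem \ref{thm:main}(c) now give
\[
\RFH_*(V_0(0))\cong\QH_*(L;\LL)\cong\RFH_*(\LL).
\]
These identifications respect products. So do those of Steps 1--3, since they are induced by continuation maps. \qed

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor:vanish}]
Let $1_\RFH$ be the class of the sum of the constant chords over the unique minimum of the Morse function. It is shown in \cite[Sections 6.2 and 6.3]{BKK} that $1_\RFH=0$ under either hypothesis, for every $N_L\geq3$. This class is the transfer of the unit of $\QH_*(L)$. By Theorem \ref{thm:main}(c), it is the unit of $\RFH_*(\LL)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chord}]
The projection $(\tilde p,T)\mapsto(p,T)$ is a chain map, and its composition with the transfer is multiplication by $d$. Hence $\RFH_*(\LL)\neq0$, and Theorem \ref{thm:inv} gives a generalized Reeb chord from $\LL$ to $\LL'$. Reversing the sign of the contact form does not change the set of generalized chords. For the form $\alpha$, such a chord lies in the fiber over a point of $\pi(\LL')\cap L$.
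\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
Here $\tau=1$ and $L$ is orientable, so every disk with boundary on $L$ has integer area. Since $\Sigma$ is simply connected, every loop in $L$ bounds a disk. Thus $d=1$, and $\LL$ is unobstructed.

For the standard spin structure, the disk potential of $L$ is $\sum_ix^{v_i}$, where the $v_i$ are the primitive normals of the moment polytope \cite{ChO06}. On the positive real locus, this function is convex and proper in logarithmic coordinates, so it has a critical point. For the corresponding local system over $\C$, we have $\QH_*(L)\neq0$ \cite[Section 3.3]{BC12}. Corollary \ref{cor:chord} applies.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $L\subset\mathbb{CP}^n$ be the Clifford torus with its standard spin structure, and take $Y=S^{2n+1}$ and $\K=\mathbb Q$. Then $d=n+1$, $\kappa=\frac1{n+1}$, $\m_0=\pm(n+1)$, and $\QH_*(L)\neq0$. So $\LL$ satisfies every hypothesis of Corollary \ref{cor:chord} except that it is obstructed.

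The complement of a point in $S^{2n+1}$ is the standard contact $\R^{2n+1}$. Hence $\LL$ can be shrunk by a Legendrian isotopy into a ball disjoint from $\pi^{-1}(L)$, and the conclusion of Corollary \ref{cor:chord} fails. In contrast, by Corollary \ref{cor:toric}, the image of $\LL$ in $S^{2n+1}/\Z_{n+1}$ cannot be displaced from the preimage of $L$ by any Legendrian isotopy.
\end{remark}

\end{document}
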